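\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\e}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Elastic unfoldings of convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\"urer's conjecture, that every convex polyhedron has a nonoverlapping edge unfolding, was recently disproved. We show that it holds up to a universal constant: every convex polyhedron may be cut along its edges and laid in the plane, in one piece and without overlaps, so that distances within each face change by a factor of at most $41$. Furthermore, in every dimension, the least such factor tends to $1$ as the polyhedron approaches a smooth strictly convex body. So the conjecture holds with any prescribed positive tolerance for an open and dense set of convex polyhedra. The main device is to open cuts by sliding along shadow boundaries.
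\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

D\"urer's problem, as posed by Shephard \cite{shephard}, asks whether every convex polyhedron has a \emph{net}, i.e., whether it can be cut along edges and developed into the plane in one piece without overlaps \cite{do:book}. In November 2026, Barish \cite{barish} showed that the answer is no. On the other hand, by a theorem of Ghomi \cite{ghomi}, a net does exist once the polyhedron has been stretched by a large factor, which depends on the polyhedron. This raises the question of how much the faces really have to be deformed. Here we show that a bounded deformation always suffices, and that an arbitrarily small one suffices generically.

By a \emph{convex polyhedron} $P\subset\R^{n+1}$, $n\geq2$, we mean the boundary of a convex polytope with interior points. Its faces of dimension $n$ and $n-1$ are its \emph{facets} and \emph{ridges}, and form respectively the nodes and arcs of its \emph{dual graph}. Given a spanning tree $H$ of that graph, let $P_H$ be the space obtained by gluing disjoint copies of the facets along the ridges in $H$. When $n=2$, this is the same as cutting $P$ along a spanning tree of its edges. An \emph{elastic net} of $P$ with \emph{distortion} at most $\lambda$ is a continuous map $f\colon P_H\to\R^n$ such that the interiors of the facets have disjoint images, and
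\begin{equation}\label{eq:distortion}
\lambda^{-1}|p-q|\leq|f(p)-f(q)|\leq\lambda|p-q|
\end{equation}
whenever $p$, $q$ lie in the same facet. Let $D(P)$ be the infimum of $\lambda$ over all $H$ and $f$. Then $D(P)=1$ precisely when $P$ has a net (Lemma \ref{lem:attained}). Our first result places no restriction on the shape of $P$ or on the number of its facets.

\begin{thm}\label{thm:main}
Every convex polyhedron $P\subset\R^3$ satisfies $D(P)\leq41$.
\end{thm}

By Barish's example, $41$ cannot be replaced by $1$. The second result shows, however, that $D$ is usually close to $1$. A convex body is \emph{smooth} if it has only one support hyperplane at each boundary point, and is \emph{strictly convex} if its boundary contains no segment. Convergence refers to the Hausdorff metric.

\begin{thm}\label{thm:limit}
Let $K\subset\R^{n+1}$, $n\geq 2$, be a smooth strictly convex body, and $P_k$ be any sequence of convex polyhedra converging to $\partial K$. Then $D(P_k)\to1$.
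\end{thm}

Note that the facets of $P_k$ may be arbitrarily thin. Since smooth strictly convex bodies are dense among all convex bodies \cite{schneider}, we obtain:

\begin{cor}\label{cor:main}
For every $n\geq2$ and $\e>0$, the convex polyhedra in $\R^{n+1}$ with $D(P)\geq1+\e$ form a nowhere dense set. Furthermore, if $P_k$ bounds the convex hull of the first $k$ terms of a sequence of independent uniform points of $\S^n$, then $D(P_k)\to1$ almost surely.\qed
\end{cor}

For arbitrary polyhedra in higher dimensions we prove a bound which depends on the eccentricity, but not on the dimension.

\begin{thm}\label{thm:round}
For every $R>1$ there is a constant $C(R)$ such that $D(P)\leq C(R)$ whenever $P\subset\R^{n+1}$ encloses a ball of radius $1$ and lies in the concentric ball of radius $R$.
\end{thm}

The common difficulty in these theorems is that the cuts must follow ridges, and so may zigzag at all scales. In an isometric unfolding the two banks of a cut differ by a rotation, which can drive one into the other. We use instead the fact that the \emph{shadow boundary} of $P$, which separates the facets that face a given direction from the rest, consists of ridges and may be opened by sliding in that direction, no matter how jagged it is.

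After some preliminaries in Section \ref{sec:prelim}, we prove Theorem \ref{thm:main} in Section \ref{sec:spindle} and Theorem \ref{thm:round} in Section \ref{sec:round}. In Section \ref{sec:forest} we show how a net for some of the facets may be extended to the others by means of small trees. This is applied in Sections \ref{sec:high} and \ref{sec:two} to prove Theorem \ref{thm:limit} for $n\geq3$ and $n=2$ respectively.

Few classes of convex polyhedra are known to have nets. Besides the stretched polyhedra of \cite{ghomi}, see also \cite{sert-zamora}, they include nearly flat acutely triangulated caps \cite{orourke:caps} and, by recent work of Demaine and O'Rourke, all prismatoids \cite{do:prismatoid}. On the negative side, Barish's example was preceded by counterexamples for pseudo-edges \cite{tarasov,barvinok-ghomi}, and was followed by smaller ones due to Demaine and to Shiota and Kamata; see \cite{do:prismatoid,ksu} for accounts. If cuts may cross the facets, then a nonoverlapping unfolding always exists \cite{aronov-orourke,miller-pak}. Bi-Lipschitz flattening of surfaces without cuts, under a bound on total curvature, has been studied by Bonk and Lang \cite{bonk-lang}. We know of no earlier uniform bounds for $D$.

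\begin{note}
The nets constructed here are not isometric, and their facets may be curved. Thus our results do not contain the theorem of \cite{ghomi}, where the deformation is affine. Nor do they settle the relaxations of D\"urer's problem which keep the surface rigid, such as vertex unfolding \cite{vertex} or zipper unfolding \cite{zipper}.
\end{note}

\begin{note}
The supremum of $D$ over convex polyhedra in $\R^3$ lies in $(1,41]$. We have not tried to optimize the upper bound, and do not know whether the supremum is finite in higher dimensions.
\end{note}

\section{Preliminaries}\label{sec:prelim}

\subsection{Elastic nets}
As is customary \cite{ksu}, facets of a net are allowed to touch along their boundaries.

\begin{lem}\label{lem:attained}
$D(P)=1$ if and only if $P$ has a net.
\end{lem}
\begin{proof}
A net has distortion $1$. Conversely, let $f_k$ be elastic nets whose distortions tend to $1$. After translating and passing to a subsequence, we may assume that they have the same tree $H$, and converge uniformly to a map $f$ which is isometric on each facet. If $p$ is an interior point of a facet, then by degree theory $f(p)$ lies in the image under $f_k$ of the interior of that facet, for large $k$. So the interiors of facets have disjoint images under $f$ as well.
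\end{proof}

To construct an elastic net it is enough to map each facet into $\R^n$, subject to \eqref{eq:distortion} and with disjoint interiors, so that the ridges on which the maps agree form a connected spanning subgraph of the dual graph. Any spanning tree of that subgraph then serves as $H$. Connectedness will be checked via:

\begin{lem}\label{lem:connected}
The facets which meet a connected open set $U\subset P$ are connected in the dual graph by ridges which meet $U$.
\end{lem}
\begin{proof}
The faces of dimension at most $n-2$ do not separate $U$.
\end{proof}

\subsection{Radial identifications}\label{subsec:radial}
Let $K$ and $P_k$ be as in Theorem \ref{thm:limit}, with the origin in the interior of $K$, and set $M:=\partial K$. We identify the boundary of each convex body near $K$ with $M$ by projection from the origin. In particular, facets of $P_k$ will be regarded as subsets of $M$.

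\begin{lem}\label{lem:radial}
If convex bodies $K_k$ converge to $K$, then their outward unit normals converge uniformly to those of $K$, and the identification of $\partial K_k$ with $M$ changes lengths of curves by a factor which tends to $1$. Furthermore, the largest diameter of a facet of $P_k$ tends to $0$.
\end{lem}
\begin{proof}
The gauge functions $g_k$ of $K_k$ converge to the gauge $g$ of $K$, which is $C^1$ away from the origin. So the subgradients of $g_k$ converge to $\nabla g$, uniformly near $M$ \cite[Thm. 24.5]{rockafellar}. This yields the first claim. The identification is given by $p\mapsto p+p\,(g_k(p)-g(p))/g(p)$, and the local Lipschitz constants of the second term tend uniformly to $0$ near $M$, which yields the second claim. Finally, any limit of facets is a convex subset of $M$, and therefore is a point.
\end{proof}

A \emph{$\lambda$-chart} is a homeomorphism $\phi$ from an open subset of $M$ to an open subset of $\R^n$ which changes lengths of curves by a factor between $1/\lambda$ and $\lambda$.

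\begin{lem}\label{lem:chart}
Let $\phi$ be a $\lambda$-chart, $A$ be a compact subset of its domain, and $\lambda'>\lambda$. Then, for large $k$, $\phi$ satisfies \eqref{eq:distortion} with constant $\lambda'$ on every facet of $P_k$ which meets $A$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:radial}, these facets lie in the domain of $\phi$, and $\phi$ changes lengths measured in $P_k$ by a factor of at most $\lambda'$. For the upper bound apply this to the segment $pq$. For the lower bound apply it to the preimage of the segment $\phi(p)\phi(q)$, which lies in the range of $\phi$ since the facets are small.
\end{proof}

\section{Spindles and the Proof of Theorem \ref{thm:main}}\label{sec:spindle}

Here we write points of $\R^3$ as $p=(x,z)$, where $x=(x_1,x_2)$, and call $(0,\pm1)$ the \emph{poles}. A \emph{spindle} is a convex polytope with interior points which contains the poles and lies in the double cone $|x|+|z|\leq1$. We first deform the given polyhedron into a spindle, and then unroll the horizontal sections.

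\subsection{Sharpening}
Let $K$ be the polytope bounded by $P$. After a similarity, we may assume that the poles are the end points of a diameter of $K$. Then $K$ lies within distance $2$ of each pole. So on $K$ we have $|p|\leq\sqrt3$ and $|z|\leq1$, with $|z|=1$ only at the poles. Set
$$
\Phi(p):=\frac{p}{a(p)},\qquad\text{where}\qquad a(p):=1+|x_1|+|x_2|.
$$

\begin{lem}\label{lem:sharpen}
$\Phi(K)$ is a spindle, and for all $p$, $\tilde p\in K$,
$$
\tfrac1{12}|p-\tilde p|\leq|\Phi(p)-\Phi(\tilde p)|\leq(1+\sqrt2)|p-\tilde p|.
$$
\end{lem}
\begin{proof}
Let $c(x,z):=1-|x_1|-|x_2|$. Then $c\circ\Phi=1/a$, and $\Phi$ is a homeomorphism of $\R^3$ onto $\{c>0\}$ with inverse $q\mapsto q/c(q)$. Thus
$$
\Phi(K)=\{\,q\mid c(q)>0\ \text{ and }\ q\in c(q)K\,\}.
$$
This set is convex, because $c$ is concave and $K$ is a convex set containing the origin. It is a polytope, since $\Phi$ is projective on each of the four wedges determined by the signs of $x_1$, $x_2$. Further $\Phi$ fixes the poles, and maps $K$ into the double cone since $|x|+|z|\leq a(p)$ on $K$.

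Now put $q:=\Phi(p)$, $\tilde q:=\Phi(\tilde p)$. Then
$$
q-\tilde q=\frac{p-\tilde p+\big(a(\tilde p)-a(p)\big)\tilde q}{a(p)},
\qquad
p-\tilde p=a(p)\Big(q-\tilde q+\big(c(\tilde q)-c(q)\big)\tilde p\Big).
$$
The functions $a$, $c$ are $\sqrt2$-Lipschitz, $|\tilde q|\leq1$, $|\tilde p|\leq\sqrt3$, and $1\leq a(p)\leq1+\sqrt6$. Since $(1+\sqrt6)^2<12$, both inequalities follow.
\end{proof}

\subsection{Wrapping}\label{subsec:wrap}
Let $K'$ be a spindle whose interior meets the half plane $\{x_2=0,\ x_1>0\}$. For $|z|\leq1$ let $L(z)$ be the perimeter of the section of $K'$ at height $z$, and $h_z(\theta)$ be its support function in the direction $\nu(\theta):=(\cos\theta,\sin\theta)$. Further let $b(z)=(r(z),0)$ be the point of that section on the $x_1$-axis with the largest first coordinate. The points $(b(z),z)$ trace an arc $\beta\subset\partial K'$ which joins the poles and otherwise lies in $\{x_1>0\}$.

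The functions $r(z)$ and $h_z(\theta)$ are concave in $z$, and lie between $0$ and $1-|z|$. Hence they are $1$-Lipschitz in $z$. By Cauchy's formula, $L(z)=\int_0^{2\pi}h_z\,d\theta$ is concave as well. So
$$
Z:=\{\,(s,z)\in\R^2\mid |z|\leq1,\ |s|\leq L(z)\,\}
$$
is a convex polygon. Define $w\colon Z\to\partial K'$ by letting $w(s,z)$ be the point reached from $(b(z),z)$ after traveling the signed distance $s$ counterclockwise around the section. Then $w$ is continuous and piecewise affine. It maps the interior of each half $Z_\pm:=Z\cap\{\pm s\geq0\}$ homeomorphically onto $\partial K'-\beta$. The coordinates $(s,z)$ are suggested by the limiting form of the stretched unfoldings in \cite{ghomi}.

\begin{lem}\label{lem:wrap}
On each affine piece, $dw$ and its inverse have norm at most $15/2$. In particular $w$ is $15/2$-Lipschitz.
\end{lem}
\begin{proof}
Let $t(\theta):=\nu'(\theta)$. Suppose that the arc traveled from $b(z)$ to $w(s,z)=(x,z)$ begins on an edge with outward normal $\nu(\theta_0)$, and ends on an edge with outward normal $\nu(\theta_1)$, where $\theta_1-\theta_0$ is its total turning. Then $|\theta_1-\theta_0|\leq2\pi$. At a vertex $v$ where the normal turns from $\nu(\alpha)$ to $\nu(\alpha')$, we have $\int_\alpha^{\alpha'}h_z\,d\theta=\langle v,t(\alpha)-t(\alpha')\rangle$. So summing the lengths of the edges yields
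$$
s=\langle x,t(\theta_1)\rangle+A(z),\qquad\text{where}\qquad A(z):=\int_{\theta_0}^{\theta_1}h_z\,d\theta-\langle b(z),t(\theta_0)\rangle.
$$
Consequently $x=(s-A(z))\,t(\theta_1)+h_z(\theta_1)\,\nu(\theta_1)$. Off a finite number of segments in $Z$, the angles $\theta_0$, $\theta_1$ are locally constant, and so $|A'|\leq1+2\pi$. Thus, in an orthonormal basis of the facet which begins with $t(\theta_1)$,
$$
dw=\begin{pmatrix}1&-A'\\0&\mu\end{pmatrix},\qquad\text{where}\qquad 1\leq\mu:=\sqrt{1+(\partial_zh_z(\theta_1))^2}\leq\sqrt2.
$$
For this matrix and for its inverse, the squares of the entries add up to at most $3+(1+2\pi)^2<(15/2)^2$. The last claim follows since $Z$ is convex.
\end{proof}

\subsection{The cut}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Position $K$ as above. Then the poles are vertices and no facet is horizontal. After a rotation about the $z$-axis, we may assume that the half plane $\{x_2=0,\ x_1>0\}$ meets the interior of $K$, and no facet or edge is parallel to the $x_2$-axis. Project $K$ into the $x_1z$-plane. The left boundary arc of the resulting polygon, between the poles, is the image of a simple edge path $\sigma$ of $P$. This path joins the poles and lies in $\{x_1\leq0\}$.

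Since $\Phi$ preserves the half planes bounded by the $z$-axis, Section \ref{subsec:wrap} applies to $K':=\Phi(K)$, and $\Phi(\sigma)$ meets $\beta$ only at the poles. So these two arcs divide $\partial K'$ into a pair of disks $E_+$, $E_-$, where $E_+$ adjoins $\beta$ on the counterclockwise side. The inverse of $w$ on the interior of $Z_\pm$ yields an embedding $E_\pm\to Z_\pm$ which sends $(b(z),z)$ to $(0,z)$, and the rest of $E_\pm$ into $\{\pm s>0\}$. These embeddings agree on $\beta$. Composing with $\Phi$, we obtain an embedding $f$ of $P$, cut along $\sigma$, into $Z$ such that $w\circ f=\Phi$. By Lemma \ref{lem:connected}, applied to $P-\sigma$, the edges outside $\sigma$ connect all the facets.

Let $p$, $q$ lie in one facet. Lemmas \ref{lem:sharpen} and \ref{lem:wrap} give
$$
|p-q|\leq12\,|w(f(p))-w(f(q))|\leq90\,|f(p)-f(q)|.
$$
They also show that the image of the segment $pq$ under $f$ has length at most $\frac{15}2(1+\sqrt2)|p-q|\leq18.2\,|p-q|$. So a rescaling of $f$ has distortion at most $\sqrt{90\cdot18.2}<41$.
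\end{proof}

\section{Proof of Theorem \ref{thm:round}}\label{sec:round}

We will open the shadow boundary until there is a large hole in $P$, and then project from that hole. All constants below depend only on $R$.

Assume that the balls are centered at the origin, and choose coordinates $(x,z)\in\R^n\times\R$ so that no facet is vertical. Then $P$ bounds the polytope
$$
\{\,(x,z)\mid x\in\Omega,\ z_-(x)\leq z\leq z_+(x)\,\},
$$
where $\Omega\subset\R^n$ is a convex polytope, $z_-$ is convex, and $z_+$ is concave. The facets in the graph of $z_-$ are connected in the dual graph by Lemma \ref{lem:connected}, and so are those in the graph of $z_+$. Pick a facet of $\Omega$. It is the projection of a ridge $E$ of $P$ which joins these two families. Let $h$ be the affine function which measures the distance of points of $\Omega$ from the hyperplane of that facet. Then $0\leq h\leq2R$ on $\Omega$, and $h(0)\geq1$.

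Keep the lower facets fixed, and apply the shear $(x,z)\mapsto(x,z+3R^2h(x))$ to the upper ones. This map fixes $E$ pointwise and has bounded distortion. The resulting facets are distinct facets of the convex polytope
$$
K^*:=\{\,(x,z)\mid x\in\Omega,\ z_-(x)\leq z\leq z_+(x)+3R^2h(x)\,\},
$$
which contains the unit ball and lies in the ball of radius $7R^3$. Therefore the radial projection $\partial K^*\to\S^n$ is bi-Lipschitz, with bounded constants.

Now consider a ray from the origin with direction $(y,\tau)$, where $|y|=1$, $\langle y,\nabla h\rangle>0$, and $R<\tau<2R$. It meets $\partial\Omega\times\R$ at a point $(x,z)$ with $1\leq|x|\leq R$ and $h(x)\geq1$. So
$$
z_-(x)\leq R<z<2R^2\leq z_+(x)+3R^2h(x).
$$
Thus $(x,z)$ is a point of $\partial K^*$ which belongs to none of our facets. The directions of these rays cover a cap of $\S^n$ whose radius is bounded below. Stereographic projection from the center of this cap is bi-Lipschitz on its complement, again with bounded constants. Composing the three maps yields the desired elastic net.\qed

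\section{Forests with Small Components}\label{sec:forest}

In proving Theorem \ref{thm:limit} we will first lay out a connected family of facets which comes close to every point of $M$, and then attach the other facets to it. If this is done carelessly, a chain of attachments may drift far from its root. The next lemma prevents that, by a standard use of colored coverings; cf. \cite{lang-schlichenmaier}.

\begin{lem}\label{lem:forest}
There is a constant $N=N(n)$ with the following property. Let $G$ be a finite graph whose nodes are points of $\R^{n+1}$, and $\mathcal C$ be a set of its nodes. Suppose that each node $v$ is joined to $\mathcal C$ by a path whose nodes lie within distance $\eta$ of $v$. Then $G$ has a spanning forest each of whose trees contains exactly one node of $\mathcal C$, and has all its nodes within distance $N\eta$ of that root.
\end{lem}
\begin{proof}
Tile $\R^{n+1}$ by cubes of side $\eta$, and color them with $4^{n+1}$ colors according to their position modulo $4$. Then the closed $\eta$-neighborhoods of cubes of the same color are disjoint. Begin with the forest $\mathcal C$, and treat the colors in turn. For each node $v$ in a cube of the current color, add to the forest the given path from $v$, up to its first node which is already in the forest.

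A node added on account of a given cube is joined, within the neighborhood of that cube, to a node which was present before the current color was begun. So each color increases the largest distance from a node to its root by at most $(\sqrt{n+1}+2)\eta$. We may then set $N:=4^{n+1}(\sqrt{n+1}+2)$.
\end{proof}

We apply this lemma to subgraphs of the dual graph of $P_k$, with each facet represented by one of its interior points in $M$. Since the facets shrink, the union of the facets in each tree will have diameter $O(\eta)$ for large $k$.

\section{Proof of Theorem \ref{thm:limit} for $n\geq3$}\label{sec:high}

We use the notation of Section \ref{subsec:radial}, and fix $\e>0$.

\begin{lem}\label{lem:cover}
There are a connected open set $X\subset\R^n$ and a surjective local homeomorphism $\pi\colon X\to M$ whose local inverses are $(1+\e)$-charts.
\end{lem}
\begin{proof}
By Lemma \ref{lem:radial} we may replace $M$ with a nearby $C^\infty$ convex hypersurface. Cover it by finitely many open geodesic balls, of a common radius so small that their exponential maps are nearly isometric. Place as many closed balls of that radius in $\R^n$, with centers far apart on the first coordinate axis. Near these balls let $\pi$ be given by the exponential maps, chosen to preserve orientation.

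Consider a segment of the axis between consecutive balls. If it is long enough, then $\pi$ extends over it as a smooth unit speed curve $\gamma$, which need not be simple. Near the ends of $\gamma$, the vectors $\partial_2\pi,\dots,\partial_n\pi$ are normal to $\gamma$ by Gauss's lemma, and are nearly orthonormal. Since $SO(n-1)$ is connected, they extend to nearly orthonormal normal fields $V_2,\dots,V_n$ along $\gamma$. The map
$$
(x_1,\dots,x_n)\mapsto\exp_{\gamma(x_1)}\big(x_2V_2(x_1)+\dots+x_nV_n(x_1)\big)
$$
agrees with $\pi$ to first order along the axis near the ends of the segment. So the two maps may be joined by a cutoff function without changing the differential along the axis, where it is nearly isometric. Now let $X$ be a sufficiently thin connected neighborhood of the balls and segments.
\end{proof}

Choose a connected open set $Y$, with compact closure in $X$, such that $\pi(Y)=M$. By compactness there is $r>0$ such that for each $a\in Y$, $\pi$ has a local inverse $\phi_a$, with $\phi_a(\pi(a))=a$, which is defined on the $r$-neighborhood of $\pi(a)$. We may take all $\phi_a$ from a finite collection of charts, with these neighborhoods contained in fixed compact subsets of their domains.

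Fix $\eta>0$ much smaller than $r/N$. Take a curve in $Y$ whose projection is so dense that each point of $M$ lies in a connected open set of diameter less than $\eta/2$ which meets it. Since $n\geq3$, we may assume after a perturbation that the projected curve is simple. Then $\pi$ is one-to-one near the curve, and so has an inverse $\phi$ on a neighborhood of the projected curve. Let $C$ be a smaller connected open neighborhood, with compact closure in the domain of $\phi$.

Let $\mathcal C$ be the set of facets of $P_k$ which meet $C$. For large $k$ these lie in the domain of $\phi$, and we map them by $\phi$. By Lemma \ref{lem:connected}, $\mathcal C$ is connected in the dual graph, and satisfies the hypothesis of Lemma \ref{lem:forest}. For each tree of the resulting forest, choose $a\in Y$ in the image of its root under $\phi$; this is possible if $C$ is so thin that $\phi(C)\subset Y$. All facets of the tree lie within distance $r$ of $\pi(a)$, and we map them by $\phi_a$. By uniqueness of lifts, $\phi_a=\phi$ on the root.

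Thus the maps agree along a connected spanning subgraph of the dual graph. Each of them is a right inverse of $\pi$. So the interiors of distinct facets have disjoint images. By Lemma \ref{lem:chart}, $D(P_k)\leq1+2\e$ for large $k$.\qed

\section{Proof of Theorem \ref{thm:limit} for $n=2$}\label{sec:two}

On a surface we can no longer remove the crossings of a curve by a perturbation. Furthermore, a cut tree has leaves, where its two banks come together. So we start from a fixed unfolding whose cuts disregard the edges of $P_k$, and adapt it to the shadow boundaries near the leaves. We need the following result.

\begin{lem}[Aronov and O'Rourke \cite{aronov-orourke}]\label{lem:star}
Let $Q\subset\R^3$ be a convex polyhedron, and $o\in Q$ be a point, other than a vertex, which has a unique shortest path to each vertex. Then the disk obtained by cutting $Q$ along these paths develops isometrically onto a simple polygon.\qed
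\end{lem}

Almost every point of $Q$ may serve as $o$. Below $\e>0$ is small, and the constants in $O(\e)$ are absolute.

\subsection{Coordinates near a point}\label{subsec:coordinates}
Let $m\in M$, and $v$, $u$ be an orthonormal basis of the tangent plane at $m$. We give coordinates $(x,y)$ to the point of $M$ on the ray from the origin through $m+xv+yu$. Near $m$ these coordinates form a $(1+\e)$-chart, and distances from $m$ will be measured in them.

Let $g$ be the gauge of $K$. The function $y\mapsto g(m+xv+yu)$ is convex, and its derivative has the sign of $\langle\nu,u\rangle$, where $\nu$ is the outward normal. Since $K$ is strictly convex, this function has a unique minimizer $s(x)$. Then $s$ is continuous, $s(0)=0$, and its graph is the shadow boundary of $K$ in the direction $u$. Call a facet of $P_k$ \emph{upper} if $\langle\nu,u\rangle>0$ for its outward normal $\nu$, and \emph{lower} otherwise. Convexity of the gauge of $P_k$, and Lemma \ref{lem:radial}, yield respectively:
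\begin{enumerate}
\item[(S1)] On each line $x=\text{const}$, the interior points of upper facets lie above the interior points of lower facets.
\item[(S2)] If a compact set lies strictly above (resp. below) the graph of $s$, then for large $k$ all facets which meet it are upper (resp. lower).
\end{enumerate}
We define the \emph{slides} $S_\pm$ by
$$
S_\pm(x,y):=\big(x,\ y\pm\e\max\{x,0\}\big).
$$
Near $m$ they are $(1+O(\e))$-charts, and both are the identity on $\{x\leq0\}$. The \emph{sliding rule} is the prescription which maps upper facets by $S_+$ and lower facets by $S_-$. By (S1), \emph{this rule creates no overlaps}.

\subsection{The model unfolding}
For a tree $\Sigma\subset M$, let $M_\Sigma$ be the compact disk obtained by cutting $M$ along $\Sigma$, and $\pi\colon M_\Sigma\to M$ be the projection. We regard $M-\Sigma$ and the leaves of $\Sigma$ as subsets of $M_\Sigma$.

\begin{prop}\label{prop:model}
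There are a tree $\Sigma\subset M$ and an embedding $F\colon M_\Sigma\to\R^2$ such that:
\begin{enumerate}
\item[(i)] Each point $a\in M_\Sigma$ other than a leaf is assigned a $(1+O(\e))$-chart $F_a$ around $\pi(a)$, with $F=F_a\circ\pi$ near $a$. If $a'$ is sufficiently close to $a$ in $M_\Sigma$, then $F_{a'}=F_a$ near $\pi(a')$.
\item[(ii)] Near each leaf there are coordinates as in Section \ref{subsec:coordinates} in which $\Sigma$ is the graph of $s$ over $x\geq0$. There, up to a rigid motion of $\R^2$, $F$ and the charts $F_a$ are given by $S_+$ above the graph of $s$, and by $S_-$ below it.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:radial}, there is a convex polyhedron $Q$ whose identification with $M$ changes lengths by a factor of at most $1+\e$. Let $\Sigma_0$ be the cut tree and $G\colon M_{\Sigma_0}\to\R^2$ be the embedding given by Lemma \ref{lem:star}. The leaves of $\Sigma_0$ are the vertices of $Q$. Elsewhere $Q$ is flat, so continuation of $G$ by local isometries of $Q$ yields (i). We now modify $G$ near each leaf $m$ in two stages.

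(\emph{Part I}) Choose the coordinates at $m$ so that $\Sigma_0$ runs along the positive $x$-axis. This is possible since projection from the origin preserves segments. Let $\Delta$ be the disk of a small radius $4\rho$ about $m$, slit along that axis. Then $G$ maps radii of $\Delta$ to segments issuing from $G(m)$. After a rigid motion, $G$ fixes the origin, preserves orientation, and sends the upper and lower banks of the slit to the rays of angles $\omega/2$ and $-\omega/2$, where $\omega>0$ is the curvature of $Q$ at $m$. Since $G$ changes lengths by a factor $1+O(\e)$, it changes angles at the origin by such a factor too. So $\omega=O(\e)$, and each radius is turned by an angle $O(\e)$. As $dG$ is within $O(\e)$ of a rotation, it must then be within $O(\e)$ of the identity.

Let $S$ equal $S_+$ on the upper half of $\Delta$, and $S_-$ on the lower half. Let $0\leq\chi\leq1$ be a radial function, with $|\nabla\chi|\leq2/\rho$, which is $1$ within radius $\rho$ and $0$ beyond radius $2\rho$. Set
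$$
F:=\chi S+(1-\chi)G
$$
on $\Delta$, and define $F_a$ by the same formula from the local continuations of $S$ and $G$. Since $|S-G|=O(\e\rho)$, the map $F-\mathrm{id}$ is $O(\e)$-Lipschitz on each half of $\Delta$, and (i) persists. Furthermore, the values of $F$ at $(x,0)$ from above and below differ by a vector $(0,j(x))$, where $j>0$ for $x>0$ and $j=0$ otherwise.

We claim that $F$ is one-to-one on $\Delta$. It is so on each half. Suppose that $F(p)=F(q)$, with $p$ in the upper half and $q$ in the lower half, and let $(x,0)$ be a point of the segment $pq$. Then
$$
\big|\,p-q+(0,j(x))\,\big|\leq O(\e)\,|p-q|.
$$
The left side is at least $\max\{|p-q|,j(x)\}$, because the second coordinate of $p-q$ is nonnegative. Thus $p=q$ and $j(x)=0$, which proves the claim. For small $\rho$, the image under $G$ of the complement of $\Delta$ lies at distance at least $3\rho$ from the origin, while the modified part of the image lies at a smaller distance. So $F$ remains an embedding after all leaves have been treated.

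(\emph{Part II}) Replace an initial segment of the slit by the graph of a continuous function which coincides with $s$ for small $x\geq0$, and returns to the $x$-axis while staying within radius $\rho/10$. Within radius $\rho$, redefine $F$ and $F_a$ to be $S_+$ above the new slit and $S_-$ below it. There $F$ is still one-to-one, since it preserves each vertical line and the order of points on it. The affected points have images within radius $\rho/2$, while points beyond radius $\rho$ do not. So $F$ is an embedding which satisfies (i) and (ii).
\end{proof}

\subsection{Moving the cuts onto the edges}
Fix $r>0$ so small that Proposition \ref{prop:model}(ii) holds on pairwise disjoint closed disks of radius $5r$ about the leaves. Consider the points $a\in M_\Sigma$ outside the open disks of radius $r$. By compactness, we may take their charts $F_a$ from a finite collection so that, for some $r'>0$, each $F_a$ is defined on the $r'$-neighborhood of $\pi(a)$, and $F_a=F_{a'}$ on the intersection of these neighborhoods whenever $a$, $a'$ are sufficiently close in $M_\Sigma$.

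Next we choose a small $\eta>0$, then a set $C$, and finally a large $k$. Here $C$ is a connected open set with compact closure in $M-\Sigma$. We take it so large that each point of $M$ lies in a connected open set of diameter less than $\eta$ which meets $C$, and that $C$ contains all points with $|y-s(x)|\geq\eta/2$ in the disks of radius $5r$. Let $\mathcal C$ be the set of facets of $P_k$ which meet $C$.

We say that an edge of $P_k$ is \emph{forbidden} if, at some leaf, it separates an upper facet from a lower one and meets the half disk $\{x\geq0\}$ of radius $4r$. Let $G_k$ be the dual graph with the forbidden edges deleted. By (S2), forbidden edges approach $\Sigma$ as $k\to\infty$, and so eventually miss $C$. Hence $\mathcal C$ is connected in $G_k$, by Lemma \ref{lem:connected}.

\begin{lem}\label{lem:short}
For large $k$, each facet is joined to $\mathcal C$ by a path of diameter $O(\eta)$ in $G_k$.
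\end{lem}
\begin{proof}
Suppose that the facet comes within distance $9r/2$ of a leaf. If it is upper, move up from a generic interior point along a vertical segment of length $\eta$. By (S1) we meet only upper facets, and so cross no forbidden edge. By (S2) the initial point satisfies $y>s(x)-\eta/2$, and so the final point lies in $C$. If the facet is lower, move down instead. For the remaining facets apply Lemma \ref{lem:connected} to a connected open set of diameter less than $\eta$ which meets both the facet and $C$. This set meets no forbidden edge.
\end{proof}

Lemma \ref{lem:forest} now yields a spanning forest of $G_k$, rooted in $\mathcal C$, whose trees have diameter $O(\eta)$. For each tree choose a \emph{base point} $a\in C$ in its root. We define $f$ on the facets of the tree as follows:
\begin{enumerate}
\item[(a)] if $a$ is at distance at least $r$ from all leaves, use the chart $F_a$;
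\item[(b)] if $a$ is within distance $3r$ of a leaf, use the sliding rule at that leaf, followed by the rigid motion of Proposition \ref{prop:model}(ii).
\end{enumerate}
We suppress that rigid motion below.

\begin{lem}\label{lem:agree}
For small $\eta$ and large $k$, $f$ is well defined, equals $F$ on the facets of $\mathcal C$, and is continuous across the edges of the forest. Furthermore $|f-F(a)|=O(\eta)$ on the tree with base point $a$.
\end{lem}
\begin{proof}
These claims are clear for rule (a) alone, so consider a tree subject to rule (b). It lies within radius $4r$ of the leaf. If one of its edges separates an upper facet from a lower one, then that edge lies in $\{x<0\}$, since it is not forbidden. There $S_+=S_-$, which gives continuity.

The facets of $\mathcal C$ stay a fixed distance away from $\Sigma$ as $k\to\infty$. So, by (S2), if the root meets $\{x\geq0\}$ then it is upper or lower according to the side of $\Sigma$ on which it lies. Hence the sliding rule agrees with $F$ on the root. If all facets of the tree have the same type, then $f$ is given by one slide, and the last claim follows. Otherwise the tree meets $\{x<0\}$. Then $S_+-S_-=O(\eta)$ on it, and again the claim follows.

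It remains to compare (a) and (b) when both apply. Outside the disk of radius $r/2$, the graph of $s$ over $x\leq0$ is at a positive distance from $\{x\geq0\}$, because $s$ is continuous and $s(0)=0$. So for small $\eta$ there are two possibilities. Either the tree lies in $\{x<0\}$, where both rules give the identity, or it stays away from that part of the graph. In the second case, by (S2) and since the tree uses no forbidden edge, all its facets have the type determined by the side of the graph on which $a$ lies. Then both rules give the same slide.
\end{proof}

Thus $f$ is continuous along a connected spanning subgraph of the dual graph. To see that there are no overlaps, suppose that $f(p)=f(p')$, where $p$, $p'$ are interior points of facets whose trees have base points $a$, $a'$. By Lemma \ref{lem:agree}, $|F(a)-F(a')|=O(\eta)$. Since $F$ is an embedding of a compact space, $a$ and $a'$ are then as close in $M_\Sigma$ as we wish, provided that $\eta$ was chosen small enough. If both are at distance at least $r$ from the leaves, then $p$, $p'$ are mapped by the same chart, and so $p=p'$. Otherwise both lie within distance $3r$ of the same leaf. Then $p$, $p'$ are mapped by the sliding rule, and again $p=p'$.

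So $f$ is an elastic net. It is assembled from finitely many $(1+O(\e))$-charts, used on compact subsets of their domains, none of which depend on $k$. Lemma \ref{lem:chart} yields $D(P_k)\leq1+O(\e)$ for large $k$, which completes the proof of Theorem \ref{thm:limit}.\qed

\end{document}
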